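# A short proof of hidden regular variation for diagonal stochastic recursions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\overset{d}{=}AX+B$, where $A$ is a random diagonal matrix with two blocks. Damek and Mentemeier proved that simultaneous extremes of the two blocks of $X$ occur at rate $t^{-\kappa}(\log t)^{-1/2}$, and they described the limit measure. We give a short, self-contained proof. The Mellin transform of $X$ is an explicit quotient, which we invert by one integration by parts and dominated convergence. Positivity of the limit follows from the divergence of a single moment. No renewal theorem, local limit theorem or Edgeworth expansion is used. The proof also removes Cramér's condition and the support hypotheses, and it identifies the constant.

## 1. The result

### Setting

Let $A=\operatorname{diag}(A_1,\dots,A_d)$ and $B\in\mathbb R^d$ be random. Let $\alpha_1,\dots,\alpha_d>0$, and partition $\{1,\dots,d\}$ into blocks $J_1\ni1$ and $J_2\ni2$. Put
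$$|x|_j=\max_{i\in J_j}|x_i|^{\alpha_i},\qquad \|x\|_\alpha=\max(|x|_1,|x|_2),\qquad t^{1/\alpha}x=(t^{1/\alpha_i}x_i)_i .$$
We assume the following.

* **(H1)** For all $i$, $A_i\ne0$ a.s., $\mathbb P(|A_i|=1)<1$ and $\mathbb E|A_i|^{\alpha_i}=1$. There is a random vector $U=(U_1,U_2)$ with $|A_i|^{\alpha_i}=e^{U_j}$ a.s. for $i\in J_j$.
* **(H2)** $\mathbb E[D_1D_2]<\infty$, where $D_j=1+e^{U_j}+|B|_j$.
* **(H3)** $\mathbb P(A_ix+B_i=x)<1$ for all $i$ and all $x\in\mathbb R$.
* **(H4)** $U$ is nonarithmetic: if $\langle\theta,U\rangle\in2\pi\mathbb Z$ a.s., then $\theta=0$.

By (H2), $\varphi(z)=\mathbb Ee^{\langle z,U\rangle}$ is finite for $\operatorname{Re}z\in[0,1]^2$ and holomorphic for $\operatorname{Re}z\in(0,1)^2$. The last assumption is:

* **(H5)** There is $\xi\in(0,1)^2$ with $\varphi(\xi)=1$ and $\partial_1\varphi(\xi)=\partial_2\varphi(\xi)=:\rho$.

Let $e_1,e_2$ be the unit vectors of $\mathbb R^2$. The strict Jensen inequality, followed by convexity of $\varphi$, gives
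$$\varphi(ue_j)<1\quad(0<u<1),\qquad\varphi(\xi-\eta e_j)<1\quad(0<\eta\le\xi_j).\tag{1}$$
Hence $\rho>0$. Set
$$\kappa=\xi_1+\xi_2,\qquad H(x)=|x|_1^{\xi_1}|x|_2^{\xi_2},\qquad \tau=\big(\mathbb E[e^{\langle\xi,U\rangle}(U_1-U_2)^2]\big)^{1/2}.$$
By (H4), $\tau>0$.

Let $(A(k),B(k))_{k\ge1}$ be i.i.d. copies of $(A,B)$, independent of $(A,B)$. The solution of $X\overset d=AX+B$ is the a.s. convergent series
$$X=\sum_{k\ge1}A(1)\cdots A(k-1)B(k).$$
Write $S(k)=U(1)+\dots+U(k)$.

We give each block its own radial coordinate. For $s\in\mathbb R^2$, let $\delta_s$ be the diagonal matrix with entries $e^{s_j/\alpha_i}$, $i\in J_j$. Put
$$\mathcal O=\{x:|x|_1>0,\ |x|_2>0\},\qquad\Sigma=\{x:|x|_1=|x|_2=1\}.$$
Then $\Sigma$ is compact, and $(s,\omega)\mapsto\delta_s\omega$ is a homeomorphism from $\mathbb R^2\times\Sigma$ onto $\mathcal O$. We have $A=\delta_U\varepsilon$ with $\varepsilon=\operatorname{diag}(\operatorname{sgn}A_i)$. Let $K$ be the finite group generated by the support of $\varepsilon$.

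**Theorem.** *Assume* (H1)–(H5). *There is a $K$-invariant measure $\sigma$ on $\Sigma$ with total mass*
$$\sigma(\Sigma)=\frac{\mathbb E[H(AX+B)-H(AX)]}{\tau\sqrt{2\pi\rho}}\in(0,\infty),$$
*such that the Radon measure $\Lambda$ on $\mathcal O$ defined by*
$$\int f\,d\Lambda=\int_\Sigma\int_{\mathbb R^2}f(\delta_s\omega)\,e^{-\langle\xi,s\rangle}\,ds\,\sigma(d\omega)\tag{2}$$
*has the following properties.*

**(a)** *Let $f$ be bounded, Borel and $\Lambda$-a.e. continuous, and let it vanish whenever $\min(|x|_1,|x|_2)$ is small enough. Then*
$$\lim_{t\to\infty}(\log t)^{1/2}\,t^{\kappa}\,\mathbb Ef(t^{-1/\alpha}X)=\int f\,d\Lambda .$$

**(b)** *For all $u_1,u_2>0$,*
$$\lim_{t\to\infty}(\log t)^{1/2}\,t^\kappa\,\mathbb P(|X|_1>u_1t,\ |X|_2>u_2t)=\frac{\sigma(\Sigma)}{\xi_1\xi_2}\,u_1^{-\xi_1}u_2^{-\xi_2}.$$
*In particular, $\mathbb P(|X|_1>R,\ |X|_2>R)>0$ for every $R$.*

**(c)** *$\Lambda$ is $K$-invariant, satisfies $\int f(t^{1/\alpha}x)\Lambda(dx)=t^\kappa\int f\,d\Lambda$, and gives no mass to any sphere $\{\|x\|_\alpha=u\}$. There is a $K$-invariant Radon measure $\nu$ of infinite total mass on $\widetilde S=\{x\in\mathcal O:\|x\|_\alpha=1\}$ such that*
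$$\int f\,d\Lambda=\int_{\widetilde S}\int_0^\infty f(u^{1/\alpha}x)\,\frac{du}{u^{\kappa+1}}\,\nu(dx).$$

### Previous results

The marginal tails of $X$ are given by the theorem of Kesten [Ke] and Goldie [Go]. Asymptotic independence of the blocks was proved by Mentemeier and Wintenberger [MW] in special cases and by Damek [Da] in general. For a random walk hitting a remote orthant, exact asymptotics are due to Pan and Borovkov [PB].

For $X$, the exact asymptotics are due to Damek and Mentemeier [DM, Theorems 3.4 and 3.6]. To our knowledge, theirs is the only previous proof. The theorem above contains both of their theorems:

* Their (A1), together with their two-block structure, is (H1). Their (A3) is (H3).
* Their (A1), (A2) and (A5) or (A5b) give (H2), on multiplying out $D_1D_2$.
* They assume that the law of $U$ has an absolutely continuous component, or that Cramér's condition $\limsup_{|\theta|\to\infty}|\varphi(\xi+\mathrm i\theta)|<1$ holds. Each implies (H4). Indeed, if (H4) fails for $\theta\neq0$, then $U$ lives on a Lebesgue null set, and $\varphi(\xi+\mathrm ik\theta)=1$ for all $k\in\mathbb Z$.
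* Their Theorem 3.4 assumes (H5). Their Theorem 3.6 assumes that a point $\xi\in(0,1)^2$ with $\varphi(\xi)=1$ maximises $\xi_1+\xi_2$ on $\{\varphi\le1\}\cap[0,1]^2$. Then (1) still holds, so $\nabla\varphi(\xi)\ne0$, and Lagrange multipliers give (H5).

### What is new

The main contribution is the proof.

| Task | In [DM] | Here |
|---|---|---|
| Mixed moments | Induction on the exponents, using a defective renewal equation (§6) | Minkowski's inequality |
| Existence of the limit | Weighted direct Riemann integrability, the renewal theorems of Stam and Carlsson, the Choquet–Deny theorem, and approximation arguments (§§7, 9) | One Fourier integral and Lévy's continuity theorem |
| Positivity | Bivariate Edgeworth expansion, inclusion–exclusion, and auxiliary perpetuities (§8) | $\mathbb EH(X)=\infty$ |
| Structure of $\Lambda$ and $\nu$ | Separate arguments (§§7, 8) | Read off from (2) |

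The statement is also stronger. Nonarithmeticity replaces Cramér's condition. In [DM], $\Lambda\ne0$ is shown to be equivalent to the last assertion of (b); we show that both always hold. So the hypotheses in [DM, Theorem 3.4] that $\mathbb P(|A_1|>1,|A_2|>1)>0$ and that $\operatorname{supp}X$ has interior points can be dropped. The product form (2) and the constant are implicit in the renewal formula of [DM], but are not stated there.

Several ideas are borrowed. Subtracting a function of $AX$ from the same function of $AX+B$ is Goldie's device [Go]. With one radial variable, Mellin transforms were used for the existence or positivity of tail constants in [Gu], [BDGHU] and [GL, Appendix A]. Positive test functions with compactly supported Fourier transform are classical, as in the Wiener–Ikehara theorem and [Br, Chapter 10]. The absence of atoms, which we reprove in Lemma 2, is due to Grincevičius [Gr]; see also [AIR].

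## 2. Moments

Fix $\gamma$ with $0<\gamma<\min(\xi_1,\xi_2)$ and $\gamma\alpha_i\le1$ for all $i$. Then $|\cdot|_j^{\beta}$ is subadditive for $0<\beta\le\gamma$. Put $Y_j=\max(1,|X|_j)$. The letters $C,c$ denote positive constants that may change from line to line.

**Lemma 1.** *If $q\in(0,1)^2$ and $\varphi(q)<1$, then $\mathbb E[Y_1^{q_1}Y_2^{q_2}]<\infty$.*

*Proof.* Let $T_j(k)=e^{S_j(k-1)}D_j(k)$. Subadditivity and $T_j(1)\ge1$ give $Y_j^{\gamma q_j}\le\sum_{k\ge1}T_j(k)^{\gamma q_j}$. For $k<l$, independence gives
$$\mathbb E[T_1(k)^{q_1}T_2(l)^{q_2}]=\varphi(q)^{k-1}\,\mathbb E[D_1^{q_1}e^{q_2U_2}]\,\varphi(0,q_2)^{l-k-1}\,\mathbb E[D_2^{q_2}].$$
The case $k>l$ is symmetric. For $k=l$ the value is $\varphi(q)^{k-1}\mathbb E[D_1^{q_1}D_2^{q_2}]$. By (H2), the value is always at most $C\beta^{\max(k,l)}$, where $\beta=\max\{\varphi(q),\varphi(q_1,0),\varphi(0,q_2)\}$. By (1), $\beta<1$. Minkowski's inequality in $L^{1/\gamma}$ now yields
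$$\big(\mathbb E[Y_1^{q_1}Y_2^{q_2}]\big)^\gamma\le\sum_{k,l\ge1}\big(C\beta^{\max(k,l)}\big)^\gamma<\infty.\qquad\square$$

**Lemma 2.** *No coordinate $X_i$ has an atom, so $X\in\mathcal O$ a.s. Moreover, $\mathbb EH(X)=\infty$.*

*Proof.* Let $\mu(x)=\mathbb P(X_i=x)$. If $\mu\not\equiv0$, it attains its maximum on a finite nonempty set $Q$. Since $\mu(x)=\mathbb E\,\mu((x-B_i)/A_i)$, the affine bijection $x\mapsto(x-B_i)/A_i$ a.s. maps $Q$ into itself. It therefore permutes $Q$ and fixes the barycentre of $Q$. This contradicts (H3).

The distribution functions of $X_1$ and $X_2$ are thus uniformly continuous. Choose $u>0$ with $\mathbb P(|X_i-x|\le u)\le1/3$ for $i=1,2$ and all $x\in\mathbb R$. Then
$$\mathbb EH(X+y)\ge c_*:=\tfrac13u^{\alpha_1\xi_1+\alpha_2\xi_2}\qquad\text{for all }y\in\mathbb R^d.$$

Let $\mathcal F_m$ be generated by the first $m$ pairs $(A(k),B(k))$. Splitting the series gives $X=A(1)\cdots A(m)(X'+y_m)$, where $y_m$ is $\mathcal F_m$-measurable and $X'$ is a copy of $X$ independent of $\mathcal F_m$. Therefore
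$$\mathbb E[H(X)\mid\mathcal F_m]\ge c_*W_m,\qquad W_m:=e^{\langle\xi,S(m)\rangle}.$$
Since $\mathbb EW_m=1$, it follows that $\mathbb E[H(X);W_m>\frac12]\ge c_*/2$ for every $m$.

On the other hand, $\varphi(\xi/2)\le\frac12\varphi(\xi_1,0)+\frac12\varphi(0,\xi_2)<1$. So $\mathbb P(W_m>\frac12)\le\sqrt2\,\varphi(\xi/2)^m\to0$. Hence $H(X)$ is not integrable. $\square$

## 3. The Mellin transform

For $n\in\mathbb N_0^d$, write $\omega^n=\prod_i\omega_i^{n_i}$ and $\varepsilon^n=\prod_i(\operatorname{sgn}A_i)^{n_i}$. For $z\in\mathbb C^2$, define
$$F_{z,n}(\delta_s\omega)=e^{\langle z,s\rangle}\omega^n,\qquad F_{z,n}=0\ \text{ off }\mathcal O .$$
Thus $F_{\xi,0}=H$ and $F_{z,n}(Ax)=e^{\langle z,U\rangle}\varepsilon^nF_{z,n}(x)$. Put
$$\varphi_n(z)=\mathbb E[e^{\langle z,U\rangle}\varepsilon^n],\qquad N_n(z)=\mathbb E[F_{z,n}(AX+B)-F_{z,n}(AX)].$$
If $\operatorname{Re}z\in(0,1)^2$ and $\varphi(\operatorname{Re}z)<1$, then $F_{z,n}(X)$ is integrable by Lemma 1, and the equation $X\overset d=AX+B$ gives
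$$\mathbb EF_{z,n}(X)=\frac{N_n(z)}{1-\varphi_n(z)}.\tag{3}$$

### The numerator

**Lemma 3.** *There is $p\in(\xi_1,1)\times(\xi_2,1)$ such that every $N_n$ is well defined and holomorphic on the tube $\{\gamma<\operatorname{Re}z_j<p_j,\ j=1,2\}$. Moreover, $N_0(\xi)>0$.*

*Proof.* By (1) and continuity, we can choose $p$ with $\varphi(p-\gamma e_j)<1$ for $j=1,2$. Let $z$ lie in the tube.

Use the coordinates $y_i=\operatorname{sgn}(x_i)|x_i|^{\gamma\alpha_i}$. In these coordinates, $|x|_j^\gamma$ is the maximum norm $\|\cdot\|$ of the $j$-th block. The function $F_{z,n}$ is a product of two factors, one for each block:
$$G_j(y)=\|y\|^{z_j/\gamma}P_j(y/\|y\|),\qquad G_j(0)=0\qquad(y\in\mathbb R^{J_j}).$$
Here $P_j(v)=\prod_{i\in J_j}\big(\operatorname{sgn}(v_i)|v_i|^{1/(\gamma\alpha_i)}\big)^{n_i}$ is bounded by $1$ and Lipschitz on the unit sphere.

For $0<\|y'\|\le\|y\|$, the unit vectors $y/\|y\|$ and $y'/\|y'\|$ are at distance at most $2\|y-y'\|/\|y\|$. Combine this with the mean value inequality for $u\mapsto u^{z_j/\gamma}$, noting that $\operatorname{Re}z_j/\gamma>1$. For all $y,y'$ we obtain
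$$|G_j(y)-G_j(y')|\le C(1+|z|)\max(\|y\|,\|y'\|)^{\operatorname{Re}z_j/\gamma-1}\,\|y-y'\|.$$

Now let $y,y'$ be the $j$-th blocks of $AX+B$ and $AX$ in the new coordinates. Both have norm at most $2(D_jY_j)^\gamma$, and $\|y-y'\|\le2|B|_j^\gamma\le2D_j^\gamma$. Since $D_j,Y_j\ge1$,
$$|G_j(y)|,\ |G_j(y')|\le CD_jY_j^{p_j},\qquad|G_j(y)-G_j(y')|\le C(1+|z|)D_jY_j^{p_j-\gamma}.$$
Consequently
$$|F_{z,n}(AX+B)-F_{z,n}(AX)|\le C(1+|z|)\,D_1D_2\,\big(Y_1^{p_1-\gamma}Y_2^{p_2}+Y_1^{p_1}Y_2^{p_2-\gamma}\big).$$
The right side is integrable by (H2), Lemma 1 and the independence of $X$ and $(A,B)$. Since $z\mapsto F_{z,n}(x)$ is entire, $N_n$ is holomorphic on the tube.

Take $z=\xi-\eta e_1$ and $n=0$ in (3), and let $\eta\downarrow0$. This shows that $N_0(\xi)\ge0$. The denominator is asymptotic to $\rho\eta$. If $N_0(\xi)=0$, the quotient therefore stays bounded, and Fatou's lemma gives $\mathbb EH(X)<\infty$. This contradicts Lemma 2. $\square$

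### The denominator

Call $n$ *invariant* if $\varepsilon^n=1$ a.s., or equivalently if $k^n=1$ for all $k\in K$. In that case $\varphi_n=\varphi$.

Put $\eta_0=(\xi_1-\gamma)/2$. From now on we write
$$\theta=(a-b,\,b),\qquad z=\xi-\eta e_1+\mathrm i\theta,\qquad a,b\in\mathbb R,\quad0\le\eta\le\eta_0 .$$
These points $z$ lie in the tube of Lemma 3. With $w=\eta-\mathrm ia$, we have $\langle z-\xi,U\rangle=-wU_1+\mathrm ib(U_2-U_1)$. By (H5), the Taylor expansion of $\varphi$ has no term linear in $b$:
$$1-\varphi(z)=\rho w+\tfrac12\tau^2b^2+O(|w|^2+|w||b|+|b|^3).\tag{4}$$

**Lemma 4.** *We have $\varphi_n(z)\ne1$ unless $n$ is invariant and $\eta=a=b=0$. For each $n$ and each compact set of pairs $(a,b)$, there is $c>0$ such that, on this set and for all $\eta\in[0,\eta_0]$,*
$$|1-\varphi_n(z)|\ge c\,(|a|+b^2).\tag{5}$$

*Proof.* If $\eta>0$, then $|\varphi_n(z)|<1$ by (1). If $\eta=0$ and $\varphi_n(z)=1$, then $e^{\mathrm i\langle\theta,U\rangle}\varepsilon^n=1$ a.s., because $\mathbb Ee^{\langle\xi,U\rangle}=1$. Squaring and using (H4) gives $\theta=0$, and then $n$ is invariant.

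By compactness, it remains to prove (5) for invariant $n$ near $\eta=a=b=0$. Since $\operatorname{Re}w\ge0$, the main term in (4) has modulus at least $\max(\rho|w|,\frac12\tau^2b^2)$. The error term is $o(|w|+b^2)$. $\square$

## 4. Inversion

Define the weight
$$h(s)=\prod_{j=1}^2\left(\frac{\sin^4s_j}{s_j^4}+\frac{\cos^4s_j}{(s_j+\pi/2)^4}\right),\qquad s\in\mathbb R^2 .$$
It is bounded, continuous and integrable. Since $\sin^4+\cos^4\ge\frac12$,
$$h(s)\ge\tfrac14(2+|s|)^{-8}.\tag{6}$$
Each factor is the sum of $(\sin u/u)^4$ and a translate of it. The Fourier transform of $(\sin u/u)^4$ is a multiple of the fourfold convolution of the indicator of $[-1,1]$. So $\hat h(\theta)=\int e^{-\mathrm i\langle\theta,s\rangle}h(s)\,ds$ is $C^1$ with compact support.

Write $X=\delta_Z\Omega$ with $(Z,\Omega)\in\mathbb R^2\times\Sigma$. For $r>0$, put $Z_r=Z-(r,r)$, and define a positive measure $M_r$ on $\mathbb R^2\times\Sigma$ by
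$$\int\Psi\,dM_r=\sqrt r\;\mathbb E\big[H(X)\,h(Z_r)\,\Psi(Z_r,\Omega)\big].$$
Let $c_n=N_n(\xi)/(\tau\sqrt{2\pi\rho})$ if $n$ is invariant, and $c_n=0$ otherwise.

**Proposition 5.** *The measures $M_r$ are finite. For all $v\in\mathbb R^2$ and $n\in\mathbb N_0^d$,*
$$\lim_{r\to\infty}\int e^{\mathrm i\langle v,s\rangle}\omega^n\,M_r(ds,d\omega)=c_n\int e^{\mathrm i\langle v,s\rangle}h(s)\,ds .$$

*Proof.* Let $I_r$ denote the integral on the left. Put $g(s)=e^{\mathrm i\langle v,s\rangle}h(s)$. Then $\hat g\in C_c^1$, and the claimed limit is $c_n\hat g(0)$.

*Step 1: a Fourier formula.* For $0<\eta\le\eta_0$, Fourier inversion, Fubini's theorem and (3) give
$$\mathbb E\big[e^{-\eta Z_1}H(X)\,g(Z_r)\,\Omega^n\big]=\frac1{4\pi^2}\iint e^{-\mathrm ira}\,\frac{\hat g(\theta)N_n(z)}{1-\varphi_n(z)}\,da\,db .$$
Let $\eta\downarrow0$. The function $(|a|+b^2)^{-1}$ is locally integrable, since its integral over $b$ is $\pi|a|^{-1/2}$. By (5) and Lemma 3, dominated convergence applies on the right.

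Taking $v=0$ and $n=0$, Fatou's lemma shows that $M_r$ is finite. Since $e^{-\eta Z_1}\le1+e^{-\eta_0Z_1}$, dominated convergence then applies on the left for all $v$ and $n$. Thus
$$I_r=\frac{\sqrt r}{4\pi^2}\iint e^{-\mathrm ira}R(a,b)\,da\,db,\qquad R(a,b)=\frac{\hat g(\theta)N_n(\xi+\mathrm i\theta)}{1-\varphi_n(\xi+\mathrm i\theta)} .$$

*Step 2: integration by parts.* For $b\ne0$, the function $R(\cdot,b)$ is $C^1$ with compact support. Hence
$$\int e^{-\mathrm ira}R(a,b)\,da=\int\frac{e^{-\mathrm ira}-1}{\mathrm ir}\,\partial_aR(a,b)\,da .$$
Replacing $(a,b)$ by $(a/r,b/\sqrt r)$, we get
$$I_r=\frac1{4\pi^2}\iint\frac{e^{-\mathrm ia}-1}{\mathrm i}\cdot\frac1{r^2}(\partial_aR)\Big(\frac ar,\frac b{\sqrt r}\Big)\,da\,db .\tag{7}$$
The quotient rule, (5) and the compact support of $\hat g$ give $|\partial_aR(a,b)|\le C(|a|+b^2)^{-2}$ for all $(a,b)\ne0$. So, for every $r$, the integrand in (7) is bounded in modulus by
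$$C\,\frac{\min(1,|a|)}{(|a|+b^2)^2}.$$
This bound is integrable on $\mathbb R^2$, because its integral over $b$ is a multiple of $\min(1,|a|)\,|a|^{-3/2}$. We may therefore let $r\to\infty$ under the integral sign.

*Step 3: the limit.* If $n$ is not invariant, then $\partial_aR$ is bounded by Lemma 4, so $I_r\to0$. If $n$ is invariant, the quotient rule and (4) give, for $(a,b)\neq0$,
$$\frac1{r^2}(\partial_aR)\Big(\frac ar,\frac b{\sqrt r}\Big)\longrightarrow\frac{\mathrm i\rho\,\hat g(0)N_n(\xi)}{(\frac12\tau^2b^2-\mathrm i\rho a)^2}.$$
For $\lambda>0$ we have $(\lambda-\mathrm ia)^{-2}=\int_0^\infty ue^{-\lambda u}e^{\mathrm iau}\,du$. Fourier inversion at $u=1$ and at $u=0$ gives
$$\int\frac{e^{-\mathrm ia}-1}{(\lambda-\mathrm ia)^2}\,da=2\pi e^{-\lambda}.$$
Taking $\lambda=\tau^2b^2/(2\rho)$, we conclude that
$$\lim_{r\to\infty}I_r=\frac{\hat g(0)N_n(\xi)}{2\pi\rho}\int e^{-\tau^2b^2/(2\rho)}\,db=c_n\,\hat g(0).\qquad\square$$

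## 5. Proof of the theorem

**The measure $\sigma$.** By Proposition 5 with $v=0$, all moments of the marginal of $M_r$ on the compact set $\Sigma$ converge. Polynomials are dense in $C(\Sigma)$, so these marginals converge weakly. Write the limit as $(\int h)\,\sigma$. Then
$$\int\omega^n\,\sigma(d\omega)=c_n\qquad\text{for all }n.$$
In particular $\sigma(\Sigma)=c_0$. This is the stated mass, and it is positive by Lemma 3. For $k\in K$, the image of $\sigma$ under $k$ has moments $k^nc_n=c_n$. So $\sigma$ is $K$-invariant.

**Part (a).** For $\zeta\in\mathbb R^d$, the power series of $e^{\mathrm i\langle\zeta,\omega\rangle}$ converges uniformly on $\Sigma$. The total masses of $M_r$ converge. Hence Proposition 5 shows that the characteristic functions of $M_r$ converge to that of $h(s)\,ds\,\sigma(d\omega)$. By Lévy's continuity theorem,
$$M_r\longrightarrow h(s)\,ds\,\sigma(d\omega)\qquad\text{weakly, as finite measures on }\mathbb R^2\times\Sigma.\tag{8}$$

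Given $f$ as in (a), put
$$\Psi(s,\omega)=f(\delta_s\omega)\,e^{-\langle\xi,s\rangle}/h(s).$$
This function vanishes outside a quadrant $\{s_1,s_2\ge-C\}$. On that quadrant $e^{-\langle\xi,s\rangle}$ decays exponentially in $|s|$, so $\Psi$ is bounded by (6). It is also continuous almost everywhere with respect to the limit in (8).

With $r=\log t$, we have $t^{-1/\alpha}X=\delta_{Z_r}\Omega$ and $H(X)=t^\kappa e^{\langle\xi,Z_r\rangle}$. Therefore
$$(\log t)^{1/2}\,t^\kappa\,\mathbb Ef(t^{-1/\alpha}X)=\int\Psi\,dM_r\longrightarrow\iint\Psi(s,\omega)h(s)\,ds\,\sigma(d\omega)=\int f\,d\Lambda .$$

**Part (b).** Apply (a) to the indicator of $\{|x|_1>u_1,\ |x|_2>u_2\}$. By (2), the boundary of this set is $\Lambda$-null and its measure is the stated value.

**Part (c).** The $K$-invariance of $\Lambda$ follows from that of $\sigma$. Homogeneity follows by translating $s$ by $(\log t,\log t)$ in (2). The sphere $\{\|x\|_\alpha=u\}$ corresponds to the Lebesgue null set $\{\max(s_1,s_2)=\log u\}$.

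Let $L=\{s:\max(s_1,s_2)=0\}$. This is a union of two half-lines; let $\ell$ be length measure on it. Every $s\in\mathbb R^2$ can be written uniquely as $s=s'+(\log u,\log u)$ with $s'\in L$ and $u>0$. In these coordinates,
$$e^{-\langle\xi,s\rangle}\,ds=e^{-\langle\xi,s'\rangle}\,\ell(ds')\,\frac{du}{u^{\kappa+1}} .$$
Let $\nu$ be the image of $e^{-\langle\xi,s'\rangle}\ell(ds')\,\sigma(d\omega)$ under the homeomorphism $(s',\omega)\mapsto\delta_{s'}\omega$ from $L\times\Sigma$ onto $\widetilde S$. Then $\nu$ is a $K$-invariant Radon measure, and (2) becomes the stated polar formula. Finally, $e^{-\langle\xi,s'\rangle}\ge1$ on $L$, so $\nu(\widetilde S)\ge\ell(L)\,\sigma(\Sigma)=\infty$. $\blacksquare$
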